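# Ballistic states in every direction in lattices with uncorrelated sublattice disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a commensurate magnetic flux protects a finite fraction of all states of a nearest-neighbour lattice in $d\ge2$ dimensions from sublattice disorder of any strength. On the square lattice with flux $\pi$ per plaquette, arbitrary random energies on a quarter of the sites leave exactly half of the states untouched. These states have absolutely continuous spectrum, move ballistically in every direction, and carry a conductance proportional to the width of the sample at any length. On the cubic lattice half of the sites may be random. We prove that, for any nearest-neighbour Hamiltonian with non-zero hoppings and disorder on a periodic set of density $\rho$, the unaffected fraction is at most $1-\rho^{(d-1)/d}$. We attain this bound in every dimension. In the optimal models the remaining states obey an Anderson equation with energy-dependent disorder. We prove their localization at strong disorder, obtain exact mobility edges, and, for a range of parameters, determine the spectral type at every energy.

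## I. Introduction

Band engineering relies on the periodicity of a lattice, and disorder usually undoes it. Interference localizes the eigenstates [1], and scaling theory predicts that in two dimensions this happens for arbitrarily weak randomness [2]. Recent preprints report proofs of pure point spectrum for the 2D Anderson model with box disorder of any strength [3], and of absolutely continuous (a.c.) spectrum at weak disorder for $d\ge3$ [4]. A band of extended states in a strongly disordered plane therefore requires special structure.

Correlations are one source of such structure [5–8]. Rodriguez, Chakrabarti and Römer [9] factorized the on-site energies and the vertical hoppings of a square lattice into functions of $x$ and $y$. The lattice then separates into chains, one of which can be tuned to be free of disorder. This gives Bloch states along $x$ that coexist with localized states. However, the Bloch states propagate along one axis only and form a fraction $1/L_y$ of all states. On the infinite plane that model has pure point spectrum almost surely (Appendix D).

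Later exact constructions include fully transparent decorated chains [10,11], a protected band in partially disordered multilayers [12], and a.c. spectrum with mobility edges in lattice waveguides [13]. All of these have finite transverse extent, and Kirsch and Krishna point out that their proof fails on the full lattice $\mathbb Z^d$ [13]. On the full lattice, unscattered waves are known for lower-dimensional sets of momenta [14–17], where they can cause anomalous transport. Individual extended states can also be prescribed [18].

Here we obtain a finite density of exact Bloch states on $\mathbb Z^d$ itself, with one orbital per site and nearest-neighbour hopping. The random energies occupy a periodic set $\Gamma$ of density $\rho$. They need no correlation or tuning, and their number grows with the volume. We prove three results.

1. With a suitable flux, a fraction $f>0$ of all states is independent of the disorder. These states are a.c. and ballistic in every direction. Examples are $(\rho,f)=(\frac14,\frac12)$ in 2D, and $(\frac18,\frac34)$ or $(\frac12,\frac14)$ in 3D.
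2. Every nearest-neighbour lattice with non-zero hoppings obeys $f\le1-\rho^{(d-1)/d}$. Equality is attained in every $d$, and in 2D for every $\rho=q^{-2}$.
3. In these optimal models the other states localize at strong disorder, outside explicit energy windows that can be removed. The edges of the clean bands become exact mobility edges.

The closest precedent for the mechanism is the Landau level with point impurities, where the degeneracy allows wavefunctions that vanish at every scatterer [19,20]. Those states belong to a flat level and have no group velocity. We apply the same idea to dispersive magnetic Bloch bands.

Section II introduces the lattices, splits the problem into two sectors and treats the localized one. Section III constructs the extended sector and proves the bound on its size. Section IV deals with transport and mobility edges, and Section V concludes. Longer derivations are in the Appendices.

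## II. Localization and spectral properties in sublattice disorder

### A. The model

We study

$$H=H_0+V,\qquad V=\sum_{a\in\Gamma}\epsilon_a|a\rangle\langle a| \tag{1}$$

on $\ell^2(\mathbb Z^d)$, $d\ge2$, with two choices of $H_0$.

The first is the *$\pi$-flux lattice*. Let $h_i$ describe hopping along axis $i$, with real amplitude $t_i(x_i)$ between $x$ and $x+e_i$. Let $\sigma_i=(-1)^{x_i}$, and set

$$H_0=\sum_{i=1}^d\sigma_1\cdots\sigma_{i-1}h_i . \tag{2}$$

These are the signs of staggered fermions [21]. Since $\sigma_i$ anticommutes with $h_i$ and commutes with every other $h_j$, the terms of Eq. (2) anticommute. Hence

$$H_0^2=\sum_i h_i^2 . \tag{3}$$

Except in Sec. III D we take $t_i(n)=t>0$ for even $n$ and $t_i(n)=t'>0$ for odd $n$, so the period is $q=2$. For $t\neq t'$ this is the lattice of Ref. [22]. The Hamiltonian is real, and in 2D it belongs to the class of nearest-neighbour models considered in Ref. [9].

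The second is the *Hofstadter lattice* [23] in $d=2$, with unit hopping:

$$(H_0\psi)_{x,y}=\psi_{x+1,y}+\psi_{x-1,y}+\omega^{x}\psi_{x,y+1}+\omega^{-x}\psi_{x,y-1}. \tag{4}$$

Here $\omega=e^{2\pi ip/q}$, with $q\ge2$ and $p,q$ coprime.

Both operators commute with the translations $S_i$ by $qe_i$. Let $H_0(\theta)$ be the $q^d\times q^d$ Bloch matrix for $S_i=e^{i\theta_i}$, and put $\Lambda(\theta)=2\sum_i\cos\theta_i$. The property we need is

$$\det[E-H_0(\theta)]\propto[\Delta(E)-\Lambda(\theta)]^{N},\qquad N=q^{d-1}, \tag{5}$$

where $\Delta$ is a real polynomial of degree $q$. For Eq. (4) this combines Chambers' relation [24] with the magnetic degeneracy [25]. Appendix A derives it for both lattices. For the $\pi$-flux lattice,

$$\Delta(E)=\frac{E^2-d(t^2+t'^2)}{tt'} . \tag{6}$$

There are thus $q$ bands, each $N$-fold degenerate, which fill $\Sigma_0=\{E:|\Delta(E)|\le2d\}$. Because $H_0(\theta)$ is diagonalizable, Eq. (5) implies

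$$\Delta(H_0)=A\equiv\sum_i(S_i+S_i^{-1}). \tag{7}$$

### B. The disorder

The set $\Gamma$ is periodic with density $\rho$. The basic example is $\Gamma_*=(q\mathbb Z)^d$, with one random site per cell.

Our statements about extended states hold for every bounded real sequence $\epsilon_a$. For statements about localization we take $\Gamma=\Gamma_*$ and independent $\epsilon_a$, drawn from a box distribution of width $W$ and mean $m$.

### C. Reduction to decoupled sectors

Define the *dark* subspace

$$\mathcal D=\{\psi:\ H_0^n\psi\text{ vanishes on }\Gamma\text{ for all }n\ge0\}. \tag{8}$$

Its orthogonal complement $\mathcal B$, the *bright* subspace, is spanned by the vectors $H_0^n|a\rangle$ with $a\in\Gamma$. It is equally spanned by the $H^n|a\rangle$, since $V$ maps into $\ell^2(\Gamma)$. The space $\mathcal D$ is invariant under $H_0$, and $V$ vanishes on it. Therefore

$$H=H_0|_{\mathcal D}\oplus H|_{\mathcal B}.$$

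Conversely, suppose that the evolution $\psi_T$ of a state does not depend on the $\epsilon_a$. Subtracting the Schrödinger equations for two values of $\epsilon_a$ gives $\psi_T(a)=0$ at all times $T$. Differentiating at $T=0$ shows that $\psi\in\mathcal D$. So $\mathcal D$ consists precisely of the states that the disorder does not affect.

With $\Pi_{\mathcal D}$ the projector on $\mathcal D$, their fraction is

$$f=\limsup_{L\to\infty}\frac1{(2L+1)^d}\sum_{|x|_\infty\le L}\langle x|\Pi_{\mathcal D}|x\rangle . \tag{9}$$

### D. Spectrum of the bright sector

Let $\Gamma=\Gamma_*$, and let $P$ project on $\Gamma_*$. The quotient

$$Q_z=\frac{\Delta(z)-\Delta(H_0)}{z-H_0}$$

is a polynomial of degree $q-1$ in $H_0$, so it cannot connect two different sites of $\Gamma_*$. Hence

$$PQ_zP=R(z)P,\qquad R(z)=\Delta'(z)/q, \tag{10}$$

where $R$ is evaluated in Appendix A. For the $\pi$-flux lattice, $R(z)=z/(tt')$.

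For $\phi$ supported on $\Gamma_*$, Eqs. (7) and (10) give

$$(z-H)Q_z\phi=M(z)\phi,\qquad M(z)\equiv\Delta(z)-A-R(z)V . \tag{11}$$

On $\Gamma_*\cong\mathbb Z^d$ the operator $A$ is ordinary nearest-neighbour hopping without flux. Thus $M(E)\phi=0$ is the Anderson equation at energy $\Delta(E)$ with potential $R(E)\epsilon_a$. Similar eliminations are used for mosaic quasiperiodic chains [26].

For non-real $z$ we have $R(z)\neq0$, because $\Delta$, and hence $\Delta'$, has only real zeros. Equation (11) gives $P(z-H)^{-1}PM(z)=R(z)$ on $\ell^2(\Gamma_*)$. The adjoint of this relation at $\bar z$ gives the reversed product. So $M(z)$ is invertible and

$$P(z-H)^{-1}P=R(z)M(z)^{-1}. \tag{12}$$

*Apart possibly from zeros of $R$, the bright spectrum is almost surely*

$$\Sigma=\{E:\ |\Delta(E)-mR(E)|\le2d+\tfrac12W|R(E)|\}. \tag{13}$$

To see this, suppose first that $M(E)$ is invertible, as it is for every $E\notin\Sigma$. Then Eq. (12) continues analytically through a neighbourhood of $E$. The spectral measures of all $|a\rangle$ vanish there, so $E$ is not in the bright spectrum.

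If $E\in\Sigma$, some allowed value $\epsilon$ satisfies $|\Delta(E)-\epsilon R(E)|\le2d$. Almost surely there are arbitrarily large boxes in which all $\epsilon_a$ are arbitrarily close to $\epsilon$. Plane waves cut off to these boxes give unit vectors $\phi_n$ with $M(E)\phi_n\to0$. The bright vectors $Q_E\phi_n$ have norm at least $|R(E)|$. By Eq. (11) they are approximate eigenvectors of $H$ whenever $R(E)\ne0$.

### E. Localization of the bright eigenstates

The effective disorder strength in Eq. (11) is $W|R(E)|$. Appendix B uses the fractional-moment method [27] to prove the following.

*Almost surely, the bright sector has pure point spectrum with exponentially decaying eigenfunctions in*

$$\mathcal L=\{E:\ W|R(E)|>32d^2\}. \tag{14}$$

For large $W$ this covers all energies outside small windows around the $q-1$ zeros of $R$. For the $\pi$-flux lattice the only window is $|E|\le32d^2tt'/W$. Section IV B gives parameters for which this window contains no bright spectrum.

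## III. Delocalization in sublattice disorder

### A. Degeneracy condition

Let $\Gamma$ be invariant under the $S_i$. Then $\mathcal D$ decomposes over $\theta$, and at each $\theta$ it is spanned by the eigenvectors of $H_0(\theta)$ that vanish on $\Gamma$. Suppose that, for almost every $\theta$, each of the $q$ eigenspaces contains $n_D$ independent vectors of this kind. Then

$$f\ge qn_D/q^d=n_D/N .$$

We give two ways to meet this condition.

*Few random sites per cell.* If $\Gamma$ has $s<N$ sites per cell, vanishing on $\Gamma$ imposes $s$ linear conditions on a space of dimension $N$. We may therefore take

$$n_D=N-s . \tag{15}$$

The positions of the $s$ sites are arbitrary. In particular, $f\ge1-q^{1-d}$ for $\Gamma_*$.

*Dense disorder on the $\pi$-flux lattice.* Let $n(x)$ be the number of even coordinates of $x$. For $2\le j\le d$ define $\Gamma_j=\{x:n(x)\ge j\}$, so that $\Gamma_d=\Gamma_*$.

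Take a Bloch vector $\phi$ supported on sites with $x_1$ odd and $n(x)\le j-2$. Let $E$ be either root of $\Delta(E)=\Lambda(\theta)$. Since $H_0(\theta)^2=E^2$, the vector $(E+H_0)\phi$ solves the eigenvalue equation at energy $E$. One hop changes $n(x)$ by one, so this vector vanishes on $\Gamma_j$.

Its part on even $x_1$ is $h_1\phi$. Moreover $h_1^2=|t+t'e^{i\theta_1}|^2$ is positive for $\sin\theta_1\neq0$. The map $\phi\mapsto(E+H_0)\phi$ is then injective, and counting sites in the cell gives

$$n_D=\sum_{n=0}^{j-2}\binom{d-1}{n},\qquad \rho=2^{-d}\sum_{n=j}^d\binom dn . \tag{16}$$

In 2D the mechanism can be seen directly. A particle on the site $(1,1)$ reaches the random site $(0,0)$ along two paths of two steps, and their amplitudes cancel. Equation (3) shows that such cancellations persist to all orders.

### B. Spectrum and stability of the dark band

The operator $A$ is purely a.c., and a polynomial maps sets of measure zero to sets of measure zero. Equation (7) therefore shows that $H_0$ is purely a.c. Since every band contains dark states, we obtain the main result.

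*For every realization of the disorder on any of the sets of Sec. III A, the dark sector has purely absolutely continuous spectrum equal to $\Sigma_0$.*

When $f=n_D/N$, its density of states per site is

$$g_{\mathcal D}(E)=\frac fq\,|\Delta'(E)|\,g_A(\Delta(E)), \tag{17}$$

where $g_A$ is the density of states of the clean hypercubic lattice. This is a finite density in the thermodynamic limit, and it does not depend on the disorder.

The dark sector is also unchanged by a larger class of defects. Replace $H$ by $KH_0K^\dagger+V'$. Here $K$ is bounded, diagonal and equal to one outside $\Gamma$, and $V'$ is any bounded Hermitian operator acting within $\Gamma$. For $\psi\in\mathcal D$, both $\psi$ and $H_0\psi$ vanish on $\Gamma$, so the new Hamiltonian still acts as $H_0$. This allows vacancies on $\Gamma$, arbitrary hopping within $\Gamma$, and a random common factor on the bonds leaving each site of $\Gamma$. In the 2D $\pi$-flux lattice those are half of all bonds.

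A general perturbation $U$ couples the two sectors. For a normalized dark state, Duhamel's formula gives

$$\|e^{-i(H+U)T}\psi-e^{-iH_0T}\psi\|\le\|U\|\,|T| . \tag{18}$$

The clean motion thus persists for $T\ll1/\|U\|$, however strong the disorder on $\Gamma$ is.

### C. The largest possible number of dark states

We now let $H_0$ be *any* bounded nearest-neighbour Hamiltonian on $\mathbb Z^d$ with non-zero hopping on every bond. It may have arbitrary phases and on-site energies and need not be periodic. Let $\Gamma$ have period $\ell$ along each axis. Let $r_i$ be the fraction of the lattice lines parallel to axis $i$ that meet $\Gamma$. Then

$$f\le1-\max_i r_i\le1-\rho^{(d-1)/d}. \tag{19}$$

For the first inequality, let $F_i$ be the union of those lines, a set of density $r_i$. Write each $x\in F_i$ as $x=a+ne_i$ with $a\in\Gamma$ and $0\le n<\ell$, and define the bright vector $u_x=H_0^n|a\rangle$.

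Only the straight path of $n$ steps from $a$ reaches an $i$-th coordinate as large as $x_i$. Hence $u_x(x)$ is a product of hoppings and is non-zero. Also, $u_x$ vanishes at every other site $y$ with $y_i\ge x_i$.

The $u_x$ are therefore linearly independent. Indeed, in a vanishing finite combination, choose a term with the largest $x_i$ and evaluate at $x$. Its coefficient must be zero.

Now take all $x\in F_i$ in a cube. The corresponding $u_x$ span a subspace of $\mathcal B$ supported in the cube enlarged by $2\ell$ on each side. The sum of $\langle y|1-\Pi_{\mathcal D}|y\rangle$ over the enlarged cube is at least the dimension of this subspace. Dividing by the volume and letting the cube grow gives $1-f\ge r_i$.

For the second inequality we use the Loomis–Whitney inequality [29]. It states that a finite set $Y\subset\mathbb Z^d$ with coordinate projections $\pi_iY\subset\mathbb Z^{d-1}$ satisfies $|Y|^{d-1}\le\prod_i|\pi_iY|$. Applied to one period cell of $\Gamma$, it gives $\rho^{d-1}\le\prod_ir_i$. This proves Eq. (19).

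Our constructions attain the first bound. If the $s$ sites of Eq. (15) lie on different lines parallel to some axis, then $r_i=s/N$ for that axis. For $\Gamma_j$, a line avoids the disorder exactly when at most $j-2$ of its $d-1$ fixed coordinates are even, so $1-r_i=n_D/N$. In both cases $f=n_D/N$ exactly.

For $\Gamma_*$ we have $\rho=q^{-d}$ and $f=1-q^{1-d}$, so the second bound is attained as well. *No nearest-neighbour lattice with non-zero hoppings and this density of random sites has more unaffected states.* The table lists examples.

| $d$ | flux | $\Gamma$ | $\rho$ | $f$ | $1-\rho^{(d-1)/d}$ |
|---|---|---|---|---|---|
| 2 | $\pi$ | $\Gamma_*$ | $1/4$ | $1/2$ | $1/2$ |
| 2 | $2\pi p/q$ | $\Gamma_*$ | $q^{-2}$ | $1-1/q$ | $1-1/q$ |
| 3 | $\pi$ | $\Gamma_*$ | $1/8$ | $3/4$ | $3/4$ |
| 3 | $\pi$ | $\Gamma_2$ | $1/2$ | $1/4$ | $0.37$ |

For $\Gamma_j$, Eq. (16) gives $1-\rho-f=2^{-d}\binom{d-1}{j-1}=O(d^{-1/2})$. The bound is therefore approached at every density as $d\to\infty$.

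The flux cannot simply be dropped. With uniform hopping and no flux, $\mathcal D=\{0\}$ for every non-empty periodic $\Gamma$ and every periodic background potential (Appendix D).

### D. Separate control of each direction

Equation (3) holds for arbitrary bounded sequences $t_i(n)$, and $h_i^2$ preserves the parity of $x_i$. Choose solutions of the 1D problems $h_i^2\chi_i=\lambda_i\chi_i$ supported on the odd integers. For $E^2=\sum_i\lambda_i>0$, the function

$$\psi=(E+H_0)\prod_i\chi_i(x_i) \tag{20}$$

vanishes on every $\Gamma_j$ and solves $H\psi=E\psi$. It is extended or localized along axis $i$ according to whether $\chi_i$ is. The directional control of Ref. [9] is thus retained, and the extended option is now an exact Bloch wave along each axis.

One periodic sequence of non-zero hoppings already makes the dark sector purely a.c. The reason is that the spectral measure of $H_0^2$ at a site is a convolution of 1D measures, one of which is then a.c.

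## IV. Engineering of transport and spectral properties

### A. Ballistic transport and conductance

Dark states evolve with $H_0$, so the standard argument for periodic operators applies [30]. The position operator satisfies $X_i(T)=X_i+\int_0^TJ_i(T')\,dT'$, with the bounded current $J_i=i[H_0,X_i]$. At almost every $\theta$, the time average of $J_i$ converges to its band-diagonal part. By the Hellmann–Feynman theorem, this acts on each degenerate band as the number

$$v_i=q\,\frac{\partial E}{\partial\theta_i}=-\frac{2q\sin\theta_i}{\Delta'(E)} . \tag{21}$$

For every unit vector $\hat n$, the component $\hat n\cdot v$ is non-zero almost everywhere. Dominated convergence then gives

$$\lim_{T\to\infty}T^{-2}\langle(\hat n\cdot X)^2\rangle_T=\|(\hat n\cdot v)\psi\|^2>0 \tag{22}$$

for every dark state $\psi\neq0$ with finite second moment. Such states exist. The dark space at $\theta$ is the kernel of a matrix of trigonometric polynomials, and Cramer's rule supplies a polynomial kernel vector. This is a dark state of finite support.

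On the $\pi$-flux lattice the single site $(1,\dots,1)$ is itself dark. For $d=2$ and $t=t'$, a particle started there spreads as

$$\langle|X|^2\rangle_T\sim4t^2(1-2/\pi)\,T^2$$

in every realization (Appendix A).

Next consider a bar along axis 1, with periodic transverse boundaries of circumference $L$, a multiple of $q$. The disorder occupies a stretch of arbitrary finite length between clean leads. Fix $E$ away from channel thresholds, with $\Delta'(E)\ne0$. Let $\nu(E)$ count the allowed transverse momenta that satisfy

$$\Big|\Delta(E)-2\sum_{i\ge2}\cos\theta_i\Big|<2 .$$

Each of them supplies $N$ right-moving channels, so the clean conductance is $\mathcal G_0=N\nu$ in units of $e^2/h$.

Among these $N$ channels, at least $n_D$ independent combinations vanish on $\Gamma$. They solve the disordered problem with no reflected wave. The reflection matrix $\mathbf r$ therefore has a kernel of dimension at least $n_D\nu$, and the Landauer formula gives

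$$\mathcal G=\operatorname{tr}(1-\mathbf r^\dagger\mathbf r)\ge n_D\,\nu(E)=\frac{n_D}{N}\,\mathcal G_0 . \tag{23}$$

This holds for every length and every realization. For $|\Delta(E)|<2d$ the count $\nu$ grows as $L^{d-1}$. In 2D,

$$\nu(E)=\frac{L}{\pi q}\arccos\Big(\frac{|\Delta(E)|}2-1\Big)+O(1).$$

The 2D $\pi$-flux lattice thus keeps at least half of its clean conductance. By comparison, the resonance of Ref. [9] provides one perfect channel, whatever the width.

### B. Coexistence and mobility edges

Take $\Gamma_*$ and $m=0$. Let $E_*$ be a boundary point of $\Sigma_0$ with $W|R(E_*)|>32d^2$. By Eqs. (13) and (14), a neighbourhood of $E_*$ is almost surely filled densely with exponentially localized bright states. The dark sector adds a.c. spectrum on one side only. Hence *$E_*$ is an exact mobility edge, and its position does not depend on $W$.* Inside the band the two kinds of states coexist. For the uniform 2D $\pi$-flux lattice, $E_*=\pm2\sqrt2\,t$ and $W\ge46t$ suffices.

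For the dimerized $\pi$-flux lattice we can determine the whole spectrum. Suppose that

$$(t-t')^2>16d\,tt'+1024d^3(tt'/W)^2 . \tag{24}$$

If $E\notin\mathcal L$, then $|E|\le32d^2tt'/W$. Equations (6) and (24) give

$$|\Delta(E)|>2d+16d^2\ge2d+\tfrac12W|R(E)| ,$$

so $E\notin\Sigma$. Thus $\Sigma\subset\mathcal L$, and almost surely:

- the a.c. spectrum is exactly $\sqrt d\,|t-t'|\le|E|\le\sqrt d\,(t+t')$;
- the eigenvalues are dense in the larger set $\Sigma$, and all eigenfunctions decay exponentially;
- there is no singular continuous spectrum.

All four band edges are then mobility edges. For any $t$ and $W>0$, Eq. (24) holds once $t'$ is small enough. An example in 2D is $t=40t'$, $W=6t$.

In 2D more can be said if one accepts the result of the preprint [3]. Appendix C deduces from it that, for both lattices and almost every $W>0$, the bright sector is pure point at all energies. No other statement in this paper depends on Ref. [3].

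### C. Bands without localized states

The coexistence can also be removed. Let all $|\epsilon_a|\ge\epsilon_{\min}$ on $\Gamma_*$, with arbitrary signs. On $\Sigma_0$ we have $\|\Delta(E)-A\|\le4d$. Hence $M(E)$ is invertible when

$$\epsilon_{\min}|R(E)|>4d . \tag{25}$$

By Sec. II D, this part of $\Sigma_0$ contains no bright spectrum, and *the spectrum of $H$ there is purely absolutely continuous.*

For the dimerized $\pi$-flux lattice, Eq. (25) covers both bands entirely once $\epsilon_{\min}>4\sqrt d\,tt'/|t-t'|$. The corresponding estimate in Ref. [9] requires a disorder mean that grows with $L_y$. Here the condition is independent of the system size.

## V. Conclusions

The degeneracy of magnetic Bloch bands allows a finite fraction of all states to avoid a random sublattice exactly. This gives a.c. spectrum, ballistic motion in every direction and a conductance proportional to the cross-section, for disorder of any strength. With one random site per cell the fraction is the largest possible, and the remaining states are governed by an Anderson model.

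The ingredients are experimentally available. Hofstadter lattices have been realized with cold atoms [31], and dimerized $\pi$-flux lattices in mechanical and microwave systems [32]. The random energies need not be controlled, but they must be confined to $\Gamma$. For disorder on the other sites we have only the finite-time estimate (18).

We do not know the optimal $f$ at general $\rho$. In particular, it is open whether a square lattice with non-zero hoppings can have $f>0$ for $\rho>1/4$.

## Appendix A: Properties of the clean lattices

*Equation (5) for flux $\pi$.* We have $h_i^2=t^2+t'^2+tt'(S_i+S_i^{-1})$. By Eq. (3), $H_0(\theta)^2$ is the scalar $d(t^2+t'^2)+tt'\Lambda(\theta)$. Since $H_0(\theta)$ is traceless, each square root occurs $2^{d-1}$ times.

*Equation (5) for the Hofstadter lattice.* The Bloch space splits into $q$ sectors, in which the unit translation along $y$ equals $e^{ik}$ with $e^{iqk}=e^{i\theta_2}$. Each sector is a ring of $q$ sites with energies $2\cos(k+2\pi px/q)$ and total phase $\theta_1$.

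In its characteristic polynomial, only the two terms that wind around the ring depend on $\theta_1$. They sum to $-2\cos\theta_1$. The rest is a trigonometric polynomial of degree $q$ in $k$. It is invariant under $k\to k+2\pi p/q$, which relabels the ring, so only the harmonics $0$ and $\pm q$ occur. The top harmonic is $\prod_x(-\omega^xe^{ik})=-e^{i\theta_2}$. Every sector therefore has the same characteristic polynomial $\Delta(E)-\Lambda(\theta)$.

*The function $R$.* For $n<q$, the element $\langle x|H_0^n|x\rangle$ is independent of $x$. For $q=2$ this is trivial, and for Eq. (4) the phase of a closed path depends only on its area. Paths of fewer than $q$ steps cannot wind around the cell. With $E_l$ the roots of $\Delta(E)=\Lambda(\theta)$, we obtain

$$R(z)=q^{-d}\operatorname{tr}Q_z(\theta)=\frac1q\sum_{l=1}^q\frac{\Delta(z)-\Lambda(\theta)}{z-E_l}=\frac{\Delta'(z)}q .$$

*The spreading rate.* For $d=2$ and $t=t'$, put $c_i=\cos(\theta_i/2)$. On both bands Eq. (21) gives

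$$|v|^2=4t^2\Big[1-c_1^2-c_2^2+\frac{2c_1^2c_2^2}{c_1^2+c_2^2}\Big].$$

A single-site state has uniform weight in $\theta$, and $1-c_1^2-c_2^2$ averages to zero. The average of $c_1^2c_2^2/(c_1^2+c_2^2)$ over $\theta_2$ is $c_1^2-|c_1|^3/\sqrt{1+c_1^2}$. Its average over $\theta_1$ is

$$\frac12-\frac2\pi\int_0^1\frac{1-u^2}{\sqrt{2-u^2}}\,du=\frac12-\frac1\pi .$$

Multiplying by $8t^2$ gives the rate stated in Sec. IV A.

## Appendix B: Localization of the bright sector

Let $z=E+i\eta$ with $\eta>0$. For $u\in\ell^2(\Gamma_*)$ put $\psi=(z-H)^{-1}u$ and $\phi=P\psi$. Equation (12) gives

$$\operatorname{Im}\langle\phi,R^{-1}M\phi\rangle=\operatorname{Im}\langle\psi,(z-H)\psi\rangle=\eta\|\psi\|^2\ge\eta\|\phi\|^2 .$$

Every $\phi$ arises in this way. The restriction of $M(z)$ to any $Y\subset\Gamma_*$ therefore has an inverse $G_Y$, with norm at most $1/(\eta|R|)$.

The Schur complement and resolvent identities give, for distinct $a,b\in Y$,

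$$G_Y(a,a)=\frac1{w-R\epsilon_a},\qquad G_Y(a,b)=G_Y(a,a)\sum_{a'}G_{Y\setminus a}(a',b).$$

The sum runs over the at most $2d$ neighbours of $a$ in $Y$. Neither $w$ nor $G_{Y\setminus a}$ depends on $\epsilon_a$. Averaging over $\epsilon_a$ alone gives

$$\mathbb E_{\epsilon_a}|G_Y(a,a)|^{1/2}\le\frac{|R|^{-1/2}}W\int_{-W/2}^{W/2}\frac{d\epsilon}{|\epsilon|^{1/2}}=\Big(\frac8{W|R|}\Big)^{1/2}\equiv c .$$

Let $b_n$ be the supremum of $\mathbb E|G_Y(a,b)|^{1/2}$ over all $Y$ and all pairs at distance at least $n$ in $\Gamma_*$. It is finite by the norm bound. Subadditivity of the square root gives $b_0\le\max(c,2dc\,b_0)$, and $b_n\le2dc\,b_{n-1}$ for $n\ge1$.

For $E\in\mathcal L$ and small $\eta$, the factor $2dc$ stays below a constant smaller than one. Hence $b_n\le c(2dc)^n$.

By Eq. (11), $(z-H)^{-1}|a\rangle=Q_zM(z)^{-1}|a\rangle$, and $Q_z$ has finite range. For some $\mu>0$, and uniformly in small $\eta$, it follows that

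$$\mathbb E\sum_xe^{\mu|x-a|}\,|\langle x|(z-H)^{-1}|a\rangle|^{1/2}\le C .$$

The norm $\|(z-H)^{-1}|a\rangle\|$ increases as $\eta\downarrow0$. By Fatou's lemma it almost surely stays bounded, and the limit $\chi_E=\lim_{\eta\downarrow0}(z-H)^{-1}|a\rangle$ decays exponentially. By Fubini's theorem, almost surely this holds for almost every $E\in\mathcal L$.

We now use two results of Simon and Wolff [28] on the spectral measure $\mu_\lambda$ of $|a\rangle$ for $H+\lambda|a\rangle\langle a|$.

- If the norm above stays bounded for almost every $E$ in an interval, then $\mu_\lambda$ is pure point there for almost every $\lambda$.
- A fixed set of Lebesgue measure zero has zero $\mu_\lambda$-measure for almost every $\lambda$ (spectral averaging).

Apply the second statement to the exceptional energies together with the eigenvalues of $H$. For almost every $\lambda$, an eigenvector $\psi$ of $H+\lambda|a\rangle\langle a|$ with $\psi(a)\ne0$ and energy in $\mathcal L$ then has a non-exceptional energy. It satisfies $(E-H)\psi=\lambda\psi(a)|a\rangle$, so it is a multiple of $\chi_E$.

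Since $\epsilon_a$ has a density, these conclusions hold almost surely for $H$ itself, for all $a\in\Gamma_*$. The vectors $|a\rangle$ generate $\mathcal B$, and every bright eigenvector is non-zero at some $a$. This proves the statement of Sec. II E.

## Appendix C: Arbitrary disorder strength in two dimensions

Let $h_\lambda=A+\lambda\xi$ on $\mathbb Z^2$, with independent $\xi_a$ uniform on $[-\frac12,\frac12]$. This Appendix assumes the theorem stated in Ref. [3]: for each $\lambda>0$, the operator $h_\lambda$ almost surely has pure point spectrum.

Put $\gamma(e)=\lim_{\eta\downarrow0}\|(e+i\eta-h_\lambda)^{-1}|0\rangle\|$. It is finite exactly when $|0\rangle$ lies in the range of $e-h_\lambda$. For almost every $e$, the event $\gamma(e)=\infty$ has probability zero or one [33]. Let $Z$ be the set of $e$ for which the probability is one. It lies in the almost sure spectrum.

Add a non-zero term $u|0\rangle\langle0|$ to $h_\lambda$. An eigenvalue $e$ whose eigenvector is non-zero at the origin must satisfy $\gamma(e)<\infty$. Almost surely such $e$ form a null subset of $Z$. By spectral averaging, the point part of the spectral measure of $|0\rangle$ almost surely gives no weight to $Z$.

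Under the assumption, the density of states therefore gives no weight to $Z$. For box disorder it is positive almost everywhere on the spectrum [34], so $Z$ has measure zero.

The operator $M(E)$ has the same distribution as $e-h_\lambda$, with $e=\Delta(E)-mR(E)$ and $\lambda=W|R(E)|$. The map $(E,W)\mapsto(e,\lambda)$ has non-zero Jacobian except at finitely many $E$. Thus, for almost every $W$ and almost every $E$, the equation $M(E)\phi=|0\rangle$ almost surely has a square-summable solution.

Equation (11) then gives $(E-H)Q_E\phi=|0\rangle$. The Simon–Wolff criterion and translation invariance show that the bright sector is pure point.

## Appendix D: Two models without a dark band

*Zero flux.* Let $H_0$ be uniform nearest-neighbour hopping plus a potential $U$, and let $U$ and $\Gamma$ have period $\ell$. After a diagonal change of phases the Bloch matrix is

$$\tilde H(w)=\sum_i(w_iC_i+w_i^{-1}C_i^{-1})+U ,$$

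where $w_i=e^{i\theta_i/\ell}$ and the $C_i$ are the cyclic shifts of the cell.

For $a\in\Gamma$, form the determinant with columns $\tilde H(w)^n|a\rangle$, $0\le n<\ell^d$. It is a Laurent polynomial in $w$. Its part of highest degree is the same determinant for $\sum_iw_iC_i$. A similar use of the leading part appears in irreducibility proofs for Bloch varieties [35].

In the plane-wave basis, this leading part is a non-zero constant times the Vandermonde determinant of the distinct linear forms $\sum_iw_ie^{2\pi in_i/\ell}$. The full determinant is therefore non-zero for almost every $\theta$. Hence $\mathcal B$ is the whole space and $\mathcal D=\{0\}$.

*Product disorder.* The Hamiltonian of Ref. [9] is hopping along $x$ plus $\alpha_x\mathbf P$, where $\mathbf P$ is a random tridiagonal matrix acting along $y$. It is the direct sum of chains with potentials $p_c\alpha_x$, one for each eigenvalue $p_c$ of $\mathbf P$. For non-zero off-diagonal entries these eigenvalues are simple, so at most one chain is clean.

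On the infinite plane, take fixed constant off-diagonal entries and independent box distributions, as in Ref. [9]. Then $\mathbf P$ almost surely has pure point spectrum [36]. A prescribed number, here zero, is almost surely not an eigenvalue [37]. Given $\mathbf P$, each of the countably many chains has non-zero disorder and is almost surely pure point [36]. The full model is therefore pure point, even when its localization lengths are unbounded.
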